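# Conservation of bits without dither: identical low-precision sensors for Gaussian fields in two and more dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

A stationary bandlimited Gaussian field on $\mathbb R^d$, $d\ge2$, is observed by $N$ identical low-precision sensors per unit volume. The sensors use no dither and do not communicate. For every compactly supported spectral density and every quantizer with at least two thresholds, the field can be reconstructed on any bounded region with maximum error $N^{-1+o(1)}$, with probability tending to one. Only sensors within distance $(\log N)^3$ are needed. The joint entropy of the sensor outputs is $R=(L+o(1))\log N$ bits per unit volume, where $L$ is the Landau rate of the spectrum. The error is therefore $2^{-(1-o(1))R/L}$, and no encoder, even a centralized one, has a better exponent. With a single threshold the entropy law is unchanged, and the error bound holds once an arbitrarily sparse lattice of precise readings fixes the gain. Both conclusions can fail on the line. The proof shows that the complex level sets of the field are almost surely connected, and turns this into an exact local interpolation formula on the real level sets.

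## I. Introduction

*Motivation:* Can many crude sensors replace a few precise ones at no cost in bits? For fields of bounded amplitude on the line, Kumar, Ishwar and Ramchandran [1], building on Cvetković and Daubechies [2], showed that they can. With $N$ one-bit sensors per Nyquist interval the error is $O(1/N)$, and the data compress to about $\log N$ bits per interval. Their sensors add a dither that is larger than the field and so forces a crossing in every interval.

This leaves three gaps. No bounded dither dominates a Gaussian field, and [1] lists that case as open. In the plane, the construction packs the sensors along lines and pays for a full Nyquist rectangle, whatever the shape of the spectrum. Finally, dither appeared to be indispensable. Drawing on Marco *et al.* [3], the authors of [1] argue that identical quantizers leave a distortion floor. Marco and Neuhoff [4] proved that the entropy of identically quantized samples diverges with the sampling rate, and bounded the divergence from above in one dimension. In contrast, distributed block codes reach any fixed distortion at bounded rate [5]. We ask whether the diverging bits of identical sensors are wasted.

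A separate literature asks when crossings determine a signal. Logan [6] treated bandpass signals on the line. Curtis, Oppenheim and Lim [7] obtained uniqueness in two dimensions under an irreducibility hypothesis, and Zakhor and Oppenheim [8] studied several levels as a way to gain robustness. These uniqueness theorems give no error bound for a random field sensed at finite density. We know of no earlier sharp error exponent, or matching entropy law, for undithered fields with $d\ge2$.

*Contributions:* Let $d\ge2$.

(i) *Accuracy.* Two fixed thresholds give maximum error $N^{-1+o(1)}$ on bounded regions (Theorem 5.1). This is far below the sensor spacing $N^{-1/d}$. It holds for square grids and for irregular deployments.

(ii) *Conservation of bits at the Landau rate.* For any number of thresholds, including one, the data have entropy $(L+o(1))\log N$ per unit volume (Theorem 6.1). To first order, this is the least rate at which any encoder can achieve the accuracy in (i).

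(iii) *Level sets.* The irreducibility assumed in the zero-crossing literature holds almost surely for bandlimited Gaussian fields (Proposition 3.1). It leads to an interpolation formula with rapidly decaying coefficients (Proposition 4.1).

*Key ideas:* For $d\ge2$ the field supplies its own dither. Its level sets are random curved hypersurfaces, and some sensors fall within about $1/N$ of them. Any function consistent with the bits is then within about $1/N$ of the field along the level sets. This is consistent reconstruction in the sense of Thao and Vetterli [9].

The difficulty is to pass from the level sets to all of space without losing a power of $N$. Unlike a dithered field, a Gaussian field has arbitrarily large regions with no crossing. We first prove uniqueness for a band slightly *wider* than that of the field, by a trace argument in the style of Abel's theorem [10]. A dimension count, related to Landau's [11] and proved by mass transport [12], then trades the extra bandwidth for an exact local formula.

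*Caveats:* Errors are bounded in probability, not in mean square, and the $o(1)$ terms are not effective. Sensors are noiseless and their positions are known. The decoder solves a convex feasibility problem, whose running time is not studied. Data transport is not considered.

*Organization:* Section II gives the model. Sections III and IV treat uniqueness and interpolation. Section V proves the error bound and Section VI the entropy law. Three technical proofs are in the appendices.

*Notation:* Logarithms are to base 2, and $|\cdot|$ applied to a set is Lebesgue measure. A function of polynomial growth *has spectrum in* a compact set if its distributional Fourier transform is supported there. It then extends to an entire function. For a compact symmetric set $E$, $PW_E$ is the space of real $L^2$ functions with spectrum in $E$. Constants $C,c$ may depend on anything fixed before $N$, but not on $N$ or on the deployment.

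## II. Modeling Assumptions and Fidelity Criteria

### A. Field model

Let $d\ge2$, and let $X$ be a real, centered, stationary Gaussian field with covariance
$$\kappa(t)=(2\pi)^{-d}\int s(\omega)e^{i\omega\cdot t}\,d\omega,\qquad \kappa(0)=1 .$$
The only assumption on the spectral density $s$ is that it has compact support. The *Landau rate* is
$$L=(2\pi)^{-d}\,|\{s>0\}| .$$
Let $K$ be the convex hull of the support of the measure $s\,d\omega$. It is symmetric and has $0$ in its interior. Put $\|y\|_K=\max_{\omega\in K}\omega\cdot y$ and $\Omega_j=\|e_j\|_K$. Almost surely, $X$ has spectrum in $K$ and $\sup_x|X(x)|/(1+|x|)<\infty$.

### B. Sensors

Fix thresholds $u_1<\dots<u_M$. Partition space into a grid of cubes, called *cells*, of volume $1/N$ and side $\tau=N^{-1/d}$. For each $i$, every cell contains one comparator, at an arbitrary known position $x$, which reports whether $X(x)\ge u_i$. Such a choice of positions is a *deployment*.

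Placing the $M$ comparators of a cell together gives identical $(M+1)$-level sensors. Placing them apart gives one-bit sensors of $M$ types. Random positions independent of $X$ are covered by conditioning.

The *rate* $R(N)$ is the joint entropy of the bits in $[-\ell,\ell]^d$, divided by $(2\ell)^d$, as $\ell\to\infty$. Our bounds apply to both the lower and the upper limit. Over independent snapshots, the sensors can attain the joint entropy without communicating [13].

When $M=1$, the functions $u_1+a(X-u_1)$ produce the same bits for all $a>0$. For the error bound only, we then add *anchors*: the readings $\lfloor NX(\gamma)\rfloor$ at the points $\gamma\in T\mathbb Z^d$. Here $T$ is fixed but may be as large as we like. When $M\ge2$ there are no anchors, and we put $T=1$.

### C. Decoder and distortion

Let $D_N=(\log N)^3$.

**Definition 2.1** (*Admissible reconstruction*). A real function $Y$ is *admissible* if:

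1. it has spectrum in $K$, and $|Y(x)|\le(1+|x|)\log N$ for all $x$;
2. at each comparator with $|x|\le D_N$, $Y(x)\ge u_i$ if the comparator reports $X(x)\ge u_i$, and $Y(x)\le u_i$ otherwise;
3. when $M=1$, $|NY(\gamma)-\lfloor NX(\gamma)\rfloor|\le1$ at each anchor with $|\gamma|\le D_N$.

The admissible functions form a convex set, which contains $X$ with probability tending to one. The decoder outputs any member of it. Distortion is the maximum error over a bounded region.

## III. From Real to Complex Level Sets

We use two classical results.

**Fact 3.1** (*Level sets of Gaussian fields* [14, Ch. 6]). Let $F$ be a smooth Gaussian field on an open subset of $\mathbb R^n$, with values in $\mathbb R^{n'}$, such that each $F(x)$ has a density $p_x$.

(a) If $n'>n$, then $F$ almost surely omits any given value.

(b) If $n'\le n$ and $u$ is almost surely a regular value, then for lower semicontinuous $f\ge0$,
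$$\mathbb E\int_{\{F=u\}}f(x,\nabla F)\,d\mathcal H=\int\mathbb E\big[f(x,\nabla F)\,JF\mid F(x)=u\big]\,p_x(u)\,dx .$$
Here $\mathcal H$ is surface measure and $JF$ is the normal Jacobian.

**Fact 3.2** (*Cartwright–Levinson* [15]). Let $f\not\equiv0$ have polynomial growth on $\mathbb R$, and let $[\alpha,\alpha']$ be the convex hull of its spectrum. The number of complex zeros of $f$ in $|t|\le R$, with multiplicity, is $((\alpha'-\alpha)/\pi+o(1))R$.

The following result is proved in Appendix A.

**Proposition 3.1** (*Complex level sets are connected*). For each $u\in\mathbb R$, almost surely $\nabla X\ne0$ on $\{\zeta\in\mathbb C^d:X(\zeta)=u\}$, and this complex manifold is connected.

Fix $0<\beta<\Omega_1$, with $\beta<\pi/T$ if $M=1$, and put
$$E=K+[-\beta,\beta]^d .$$

**Proposition 3.2** (*Uniqueness for a wider band*). The following holds almost surely. Suppose $h\in PW_E$ vanishes on a nonempty relatively open subset of each real level set $\{X=u_i\}$. If $M=1$, suppose also that it vanishes on a given translate of $T\mathbb Z^d$. Then $h=0$.

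*Proof.* Near a real point, the complex level set is a holomorphic graph whose real points lie over real arguments. So $h$ vanishes on an open piece of it, and then on all of it by Proposition 3.1. The level sets are smooth and disjoint. Hence
$$h=w\prod_{i}(X-u_i)\quad\text{with $w$ entire.}$$

Fix a real line parallel to $e_j$. On this line, the spectrum of $X-u_i$ almost surely has convex hull $[-\Omega_j,\Omega_j]$. Indeed, pairing $X$ with a suitable test function whose spectrum lies near either endpoint gives a nondegenerate Gaussian variable. Call such a line *typical*. The restriction of $h$ to any such line is bounded and has spectrum in $[-\Omega_j-\beta,\Omega_j+\beta]$.

Let $M\ge2$. On a typical line parallel to $e_1$, the product has at least $(4\Omega_1/\pi+o(1))R$ zeros in $|t|\le R$. Since $\beta<\Omega_1$, Fact 3.2 forces $h$ to vanish on the line. Almost every line is typical, so $h=0$.

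Let $M=1$. On a typical line, $w$ either vanishes identically or has at most $(2\beta/\pi+o(1))R$ zeros in $|t|\le R$. So it vanishes on the line if it vanishes on a progression of step $T$. Almost surely $X\ne u_1$ on the given lattice, so $w=0$ there. We now free one coordinate at a time. Suppose $w=0$ whenever coordinates $j,\dots,d$ take lattice values. By Fubini's theorem, for almost all values of the first $j-1$ coordinates and all lattice values of the last $d-j$, the line parallel to $e_j$ is typical. So $w=0$ whenever coordinates $j+1,\dots,d$ take lattice values. After $d$ steps, $w=0$. ∎

## IV. Local Interpolation from the Level Sets

Let $k_x$ be the reproducing kernel of $PW_E$ at $x$. Let $\Lambda$ be a stationary random point set with a deterministic bound on the number of points in each unit cube, and write $\operatorname{dens}\Lambda$ for its intensity. Define
$$\mathcal K(\Lambda)=\{h\in PW_E:h|_\Lambda=0\},\qquad \mathcal C(\Lambda)=\Big\{b\in\ell^2(\Lambda):\sum_z b_zk_z=0\Big\}.$$
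With $P$ denoting orthogonal projection, their dimensions per unit volume are
$$\dim\mathcal K=\mathbb E\|P_{\mathcal K}k_0\|^2,\qquad \dim\mathcal C=\mathbb E\sum_{z\in\Lambda\cap[0,1)^d}\|P_{\mathcal C}\delta_z\|^2 .$$

**Lemma 4.1** (*Rank and nullity*). $\operatorname{dens}\Lambda-\dim\mathcal C(\Lambda)=(2\pi)^{-d}|E|-\dim\mathcal K(\Lambda)$.

The proof is in Appendix B.

Next we select well-behaved points on the level sets. Let $U$ be uniform on $[0,1)^{d-1}$ and independent of $X$; it is used only in the proofs. Let $Z_n$ be the set of $z\in\mathbb R^d$ such that

- $X(z)\in\{u_1,\dots,u_M\}$ and $(z_2,\dots,z_d)\in U+2^{-n}\mathbb Z^{d-1}$;
- $|\partial_1X(z)|\ge1/n$, and $|X(\zeta)|\le n$ for all complex $\zeta$ with $|\zeta-z|\le1$.

These sets are stationary and increase with $n$. By Cauchy's estimates, the points of $Z_n$ are separated by a distance depending only on $n$. Let $\Lambda_n$ be $Z_n$ together with the anchors, if there are any.

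**Proposition 4.1** (*Exact local formula*). For every $p>0$ there are $n$ and $A$ such that the following holds with probability at least $1-p$. For all $t$ in a subset of $[0,T]^d$ of measure at least $T^d/2$, there are coefficients $c_z$ with
$$h(t)=\sum_{z\in\Lambda_n}c_zh(z),\qquad |c_z|\le Ae^{-|z-t|^{1/2}},\tag{4.1}$$
for every real $h$ of polynomial growth with spectrum in $K$.

*Proof.* For now, shift the anchors by an independent uniform vector, so that $\Lambda_n$ is stationary.

Along a line parallel to $e_1$, the field is ergodic and so crosses every level. By Fact 3.1(a) it does so transversally. Hence the closure of $\bigcup_nZ_n$ contains a nonempty relatively open subset of each level set. By Proposition 3.2, the decreasing spaces $\mathcal K(\Lambda_n)$ have trivial intersection. Dominated convergence gives
$$\dim\mathcal K(\Lambda_n)\to0 .\tag{4.2}$$

Put $T_1=2\pi/\beta$. Call $t$ *bad* if every element of $\mathcal C(\Lambda_n\cup(t+T_1\mathbb Z^d))$ vanishes at $t$. Unions are taken as disjoint unions. Let $\Gamma$ be an independent uniform translate of $T_1\mathbb Z^d$, and let $\Gamma_0$ be its set of bad points.

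Deleting $\Gamma_0$ from $\Lambda_n\cup\Gamma$ does not change $\mathcal C$. Applying Lemma 4.1 before and after the deletion gives
$$T_1^{-d}\,\mathbb P(0\text{ is bad})=\operatorname{dens}\Gamma_0=\dim\mathcal K\big(\Lambda_n\cup(\Gamma\setminus\Gamma_0)\big)-\dim\mathcal K(\Lambda_n\cup\Gamma)\le\dim\mathcal K(\Lambda_n).$$
By (4.2), the probability of being bad tends to zero.

If $t$ is not bad, then $b=P_{\mathcal C}\delta_t/\|P_{\mathcal C}\delta_t\|^2$ belongs to $\mathcal C$ and has $b_t=1$. Choose a real function $\varphi_0$ with spectrum in $[-\beta/2,\beta/2]^d$, with $\varphi_0(0)=1$ and $|\varphi_0(x)|\le Ce^{-|x|^{1/2}}$. The Fourier transform of a suitable Gevrey bump has these properties. Put
$$\varphi(x)=\varphi_0(x)\prod_j\frac{\sin(\pi x_j/T_1)}{\pi x_j/T_1}.$$
Then $h\,\varphi(\cdot-t)$ lies in $PW_E$ and vanishes on $t+T_1\mathbb Z^d$ except at $t$. Pairing it with $b$ gives
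$$h(t)=-\sum_{z\in\Lambda_n}b_z\varphi(z-t)h(z).$$

Choose $n$, and then $A$, so that with probability at least $1-p/2$ the origin is not bad and $C\|b\|_2\le A$. By stationarity, shifting the anchors uniformly is equivalent to fixing them and drawing $t$ uniformly from $[0,T]^d$. Markov's inequality completes the proof. ∎

## V. Accuracy from Sensor Density

We first show that sensors fall close to the level sets. The proof is in Appendix C.

**Lemma 5.1** (*Sensors in thin shells*). Let $Q$ be a cube of side at most 1 made of whole cells, and let $J$ be an interval of length $\varepsilon\le1$. Let $n_Q$ count the comparators for $u_i$ in $Q$ at which $X\in J$. Then
$$\varepsilon^{-2}\,\mathbb E\Big(\frac{n_Q}{N}-|\{x\in Q:X(x)\in J\}|\Big)^2\le C\Big(\frac1{N\varepsilon}+\tau^{1/4}\Big).$$

Suppose that $X$ and $Y$ are both admissible, and put $h=Y-X$. Convolving $h$ with a function whose Fourier transform is smooth, compactly supported and equal to 1 near $K$ gives
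$$|h(x+iy)|\le C(1+|x|)\,e^{C|y|}\log N .\tag{5.1}$$

**Lemma 5.2** (*Accuracy on the level sets*). Fix $n$ and $\eta\in(0,1)$. With probability tending to one, uniformly over deployments, every admissible $Y$ satisfies
$$|Y(z)-X(z)|\le C(\log N)^4N^{-1+\eta}\qquad(z\in Z_n,\ |z|\le D_N-1).$$

*Proof.* Put $\varepsilon=N^{-1+\eta}$ and $r=(\log N)^{-3}$. Tile space by cubes made of whole cells, with side between $r$ and $2r$. Only $(\log N)^{O(1)}$ of them meet the ball of radius $D_N$.

By Lemma 5.1, Chebyshev's inequality and a union bound, the following event has probability tending to one. The field $X$ is admissible, and for each of these cubes $Q$, each $i$, and each of the intervals $J=[u_i,u_i+\varepsilon)$ and $J=[u_i-\varepsilon,u_i)$,
$$|\{x\in Q:X(x)\in J\}|>\varepsilon r^d\ \Longrightarrow\ n_Q\ge1 .\tag{5.2}$$
We work on this event.

Let $z\in Z_n$ with $X(z)=u_i$, and write $x=(x_1,x')$. In a neighborhood of $z$ whose size depends only on $n$, we have $1/(2n)\le|\partial_1X|\le C$. There the level set is a holomorphic graph $x_1=g(x')$, of bounded slope, over a polydisc about $z'$. Let $\Pi$ be the concentric real cube of half its size, and put
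$$f(x')=h(g(x'),x').$$
By (5.1), $f$ on the polydisc and $\nabla h$ near $z$ are bounded by $C(\log N)^4$.

Take $x'\in\Pi$ at distance at least $C_1r$ from the boundary, where $C_1$ is a large constant. Within distance $O(r)$ of $(g(x'),x')$, each of the two shells $\{X\in J\}$ has volume at least $c\varepsilon r^{d-1}$. This part of the shell meets only $O(1)$ cubes. For large $N$, (5.2) therefore gives comparators $x^\pm$ for $u_i$, within $C_1r$ of $(g(x'),x')$, such that
$$0\le X(x^+)-u_i<\varepsilon,\qquad -\varepsilon\le X(x^-)-u_i<0 .$$
Admissibility gives $h(x^+)\ge-\varepsilon$ and $h(x^-)\le\varepsilon$.

Both comparators are within $2n\varepsilon$ of the graph in the direction $e_1$. So within $C_1r$ of $x'$, the function $f$ takes a value at least $-C\varepsilon(\log N)^4$ and a value at most $C\varepsilon(\log N)^4$. Every point of $\Pi$ is within $O(r)$ of such an $x'$. Hence
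$$\max_\Pi|f|\le C\varepsilon(\log N)^4+Cr\max_\Pi|\nabla f| .\tag{5.3}$$

A Taylor polynomial of degree $O(\log N)$ approximates $f$ and $\nabla f$ on $\Pi$ to within $1/N$. The Markov inequality for derivatives of polynomials then gives
$$\max_\Pi|\nabla f|\le C(\log N)^2\Big(\max_\Pi|f|+\frac1N\Big).$$
Since $r(\log N)^2\to0$, the last term of (5.3) can be absorbed. Finally, $h(z)=f(z')$. ∎

**Fact 5.1** (*Remez inequality* [16]). Let $B\subset\mathbb R^d$ be a convex body and $F\subset B$ a set of positive measure. Every polynomial $q$ of degree $\nu$ satisfies $\sup_B|q|\le(4d|B|/|F|)^\nu\sup_F|q|$.

**Theorem 5.1** (*Accuracy*). Let $B\subset\mathbb R^d$ be bounded and let $\eta>0$. With probability tending to one as $N\to\infty$, uniformly over deployments, $X$ is admissible and every admissible $Y$ satisfies
$$\sup_{t\in B}|Y(t)-X(t)|\le N^{-1+\eta}.$$

*Proof.* We may assume that $\eta<1$ and that $B$ is a ball containing $[0,T]^d$. Fix $p>0$ and take $n,A$ from Proposition 4.1. Let $F$ be the set of points $t$ given there.

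Apply (4.1) to $h=Y-X$. For $|z|\le D_N-1$, use Lemma 5.2 with $\eta/3$ in place of $\eta$, or the bound $|h|\le2/N$ at an anchor. For the remaining $z$, use (5.1). These terms contribute at most $1/N$ in total, because $D_N^{1/2}=(\log N)^{3/2}$. Thus, with probability at least $1-p-o(1)$,
$$|F|\ge T^d/2\qquad\text{and}\qquad \sup_F|h|\le N^{-1+\eta/2}\ \text{ for every admissible }Y.$$

Let $\nu=\lceil2\log N/\log\log N\rceil$. Apply Cauchy's estimates to (5.1) at radius $\nu$. On $B$, the Taylor polynomial of $h$ of degree $\nu$ differs from $h$ by at most $(C/\nu)^\nu\log N\le1/N$. Fact 5.1 now gives
$$\sup_B|h|\le C^\nu N^{-1+\eta/2}.$$
Since $C^\nu=N^{o(1)}$ and $p$ was arbitrary, the theorem follows. ∎

## VI. The Rate of the Network: Conservation of Bits

### A. The entropy law

**Fact 6.1** (*Noisy Gaussian samples*). Let $K\subset(-\pi/\sigma,\pi/\sigma)^d$. Let $V$ consist of the samples of $X$ on $\sigma\mathbb Z^d$ plus independent Gaussian noise of variance $v$. The mutual information between $X$ and the part of $V$ in $[-\ell,\ell]^d$, divided by $(2\ell)^d$, tends to
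$$\tfrac12(2\pi)^{-d}\int\log\Big(1+\frac{s}{\sigma^dv}\Big)d\omega .$$
Moreover, for every $t$,
$$\operatorname{Var}(X(t)\mid V)=(2\pi)^{-d}\int\frac{s}{1+s/(\sigma^dv)}\,d\omega .$$
These are the Szegő formula on $\mathbb Z^d$ [17] and the Wiener filter formula.

The next lemma is a form of the standard information-dimension bound; compare Geiger and Koch [18].

**Lemma 6.1** (*Converse for arbitrary encoders*). Fix $\sigma$ as in Fact 6.1. Suppose that a discrete message $\mathcal M_\ell$ yields estimates of $X(t)$ for $t\in\sigma\mathbb Z^d\cap[-\ell,\ell]^d$, each within $1/m$ with probability at least $1-p$. Then
$$\liminf_{\ell\to\infty}\frac{H(\mathcal M_\ell)}{(2\ell)^d}\ge\big(L-\sigma^{-d}p-o(1)\big)\log m,$$
where $o(1)\to0$ as $m\to\infty$, at a speed depending only on $s$ and $\sigma$.

*Proof.* Let $W$ be the vector of the values $W_t=\lfloor mX(t)\rfloor$, and let $n$ be their number.

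Given the message and a successful estimate, $W_t$ has at most three possible values. Given a failure, of probability $p'\le p$, its second moment is $O(m^2/p')$, so its entropy is at most $\log m+\frac12\log(1/p')+C$. Hence
$$H(W\mid\mathcal M_\ell)\le n(p\log m+C).$$

Take $V$ as in Fact 6.1 with $v=m^{-2}$, restricted to the box. Given $W$, each sample has variance at most $v$, so $I(X;V\mid W)\le n/2$. Therefore
$$H(W)\ge I(W;V)\ge I(X;V)-n/2 .$$
By Fact 6.1 and dominated convergence, the right side is $(L-o(1))\log m$ per unit volume. Now use $H(\mathcal M_\ell)\ge H(W)-H(W\mid\mathcal M_\ell)$. ∎

**Theorem 6.1** (*Rate*). For every $M\ge1$, the comparator bits satisfy, uniformly over deployments,
$$(L-o(1))\log N\le R(N)\le L\log N+C .$$

*Proof.* For the upper bound, apply Fact 6.1 with $\sigma=\tau$ and $v=1/N$. The information in $V$ per unit volume is
$$\tfrac12(2\pi)^{-d}\int\log(1+N^2s)\le L\log N+C,$$
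and $\operatorname{Var}(X(x)\mid V)\le L/N^2$ for all $x$.

For fixed $N$, let $V_\ell$ be the part of $V$ in the box enlarged by a sufficiently wide margin, independent of $\ell$. Then at each comparator in the box, $X(x)$ has conditional standard deviation $a\le C/N$ given $V_\ell$. The conditional law is Gaussian, and the conditional mean has a bounded density. Writing $h_2$ for the binary entropy and $\Phi$ for the standard normal distribution function, the conditional entropy of the bit is at most
$$C\int h_2\big(\Phi(y/a)\big)\,dy\le C/N .$$
There are $MN$ bits per unit volume. Their joint entropy is at most $I(X;V_\ell)$ plus the sum of these conditional entropies. This proves the upper bound.

For the lower bound, run the decoder of Theorem 5.1 around each point of $T\mathbb Z^d$, with $B=[0,T]^d$. By stationarity and uniformity over deployments, every estimate is within $N^{-1+\eta}$ with probability $1-o(1)$, uniformly in its location.

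The estimates in a box use only data from a margin of width $O(D_N)$ around it. When $M=1$, the anchors add at most $T^{-d}(\log N+C)$ bits per unit volume. Lemma 6.1 with $m=N^{1-\eta}$ gives
$$R(N)\ge\big((1-\eta)L-T^{-d}\mathbf 1_{\{M=1\}}-o(1)\big)\log N .$$
Let $\eta\to0$ and, if $M=1$, let $T\to\infty$. ∎

**Conservation of bits without dither.** For $d\ge2$, identical sensors with at least two thresholds, followed by Slepian–Wolf coding at $R$ bits per unit volume, achieve maximum error
$$2^{-(1-o(1))R/L}$$
on bounded regions with probability tending to one. By Lemma 6.1, no encoder has an exponent larger than $1/L$. Identical one-bit sensors come arbitrarily close to this exponent when sufficiently sparse anchors are added.

### B. Discussion

**Dimension matters.** Take a regular grid on the line, a single threshold, and a flat low-pass spectrum. By Rice's formula, the crossing rate is at most $L/\sqrt3$. Adjacent bits therefore differ with probability at most $L/(\sqrt3N)$, and
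$$R(N)\le(L/\sqrt3)\log N+C .$$
Lemma 6.1 also holds for $d=1$, and it rules out accuracy $N^{-1+o(1)}$ even with sparse anchors. So neither theorem extends to the line as stated.

**The diverging bits are not wasted.** The rate does diverge, as in [3], [4]. For $d\ge2$, however, it grows at the speed that the improving accuracy requires. The Landau rate is attained automatically, although the comparators are designed with no knowledge of the spectrum.

## VII. Concluding Remarks

In two or more dimensions, sensor density can replace sensor precision at no first-order cost in bits. This holds for unbounded Gaussian fields with any compactly supported spectral density, and it needs neither dither nor a special sensor layout. Three questions remain: the order of the mean-square error, which is sensitive to rare large regions without crossings; the accuracy with which the Gaussian prior alone fixes the gain when there is one threshold; and the effect of sensing noise.

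## Appendix A. Proof of Proposition 3.1

Put $G=X-u$ and $\mathcal Z=\{\zeta\in\mathbb C^d:G(\zeta)=0\}$.

*Step 1: Smoothness.* For nonreal $\zeta$, the vector $(X,\nabla X)(\zeta)$ has a density in $\mathbb R^{2d+2}$. Otherwise there would be a nonzero affine function $q$ such that
$$q(\omega)e^{i\omega\cdot\zeta}+\overline{q(-\omega)}\,e^{i\omega\cdot\bar\zeta}=0$$
on a set of positive measure. By analyticity this would hold for all real $\omega$, which is impossible when $\zeta\ne\bar\zeta$. Similarly, for real $\zeta$ the vector has a density in $\mathbb R^{d+1}$. Apply Fact 3.1(a) on $\mathbb C^d\setminus\mathbb R^d$ and on $\mathbb R^d$. It shows that almost surely $\nabla G\ne0$ on $\mathcal Z$.

*Step 2: An integrability bound.* For $0<\theta<1$, put
$$m_\theta(x+iy)=(1+|x|)^{-d-1}e^{\theta\|y\|_K}.$$
We claim that almost surely
$$\int_{\mathcal Z}\frac{m_\theta}{|\nabla G|}\,d\mathcal H<\infty\qquad\text{for all }\theta<1.\tag{A.1}$$

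At $\zeta=x+iy$ we have $\mathbb EX(\zeta)^2=1$ and
$$\mathbb E|X(\zeta)|^2=\Sigma(y):=(2\pi)^{-d}\int\cosh(2\omega\cdot y)\,s(\omega)\,d\omega .$$
So the real and imaginary parts of $X(\zeta)$ are independent, with variances $(\Sigma\pm1)/2$. Their joint density is at most $1/(\pi\sqrt{\Sigma^2-1})$. Since $\mathbb E|\nabla X(\zeta)|^2\le C\Sigma$ and $u$ is real, Gaussian regression gives
$$\mathbb E\big[|\nabla X(\zeta)|\ \big|\ X(\zeta)=u\big]\le C\sqrt\Sigma .$$

The normal Jacobian of $G$ is $|\nabla G|^2$. The real points of $\mathcal Z$ have surface measure zero, because $d-1<2d-2$. By Fact 3.1(b), the expectation of the integral in (A.1) is at most
$$C\int_{\mathbb R^d}\frac{e^{\theta\|y\|_K}}{\sqrt{\Sigma(y)-1}}\,dy .$$
Near the origin $\Sigma(y)-1\ge c|y|^2$, and $1/|y|$ is integrable since $d\ge2$.

For large $y$, fix $\theta'\in(\theta,1)$. The spectral mass of $\{\omega:\omega\cdot e>\theta'\|e\|_K\}$ is positive and lower semicontinuous in the unit vector $e$, so it is bounded below. Hence $\Sigma(y)\ge ce^{2\theta'\|y\|_K}$, and the integral converges. Taking a sequence $\theta\uparrow1$ proves (A.1).

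The rest of the proof is deterministic.

*Step 3: Traces.* Suppose that $\mathcal Z$ has distinct components $\mathcal Z_1$ and $\mathcal Z_2$. The real directions in which the derivative of $G$ vanishes identically on a given component form a proper subspace. After a rotation, we may therefore assume that $\partial_1G$ vanishes identically on neither component.

Write $\zeta=(v,a)\in\mathbb C\times\mathbb C^{d-1}$, and put $\Omega=\|e_1\|_K$ and
$$\mathcal Z_i(a)=\{v:(v,a)\in\mathcal Z_i\}.$$
For each $i$, the set $\mathcal Z_i(a)$ is nonempty for all $a$ in some open set. By Sard's theorem, for almost every $a$ all zeros of $G(\cdot,a)$ are simple. Define
$$\operatorname{Tr}f(a)=\sum_{v\in\mathcal Z_1(a)}\frac{f(v,a)}{\partial_1G(v,a)} .$$
The projection $(v,a)\mapsto a$ has Jacobian $|\partial_1G|^2/|\nabla G|^2$ on $\mathcal Z$. Thus
$$\int\sum_{v\in\mathcal Z_1(a)}\frac{|f|}{|\partial_1G|}\,da\le\int_{\mathcal Z_1}\frac{|f|}{|\nabla G|}\,d\mathcal H .\tag{A.2}$$

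*Claim.* Let $f$ be holomorphic on the part of $\mathcal Z_1$ above an open set $O\subset\mathbb C^{d-1}$. Suppose that above each compact subset of $O$ we have $|f|\le Cm_\theta$ for some $\theta<1$. Then $\operatorname{Tr}f$ agrees almost everywhere on $O$ with a holomorphic function.

To see this, recall that the residue form
$$\vartheta=da_1\wedge\dots\wedge da_{d-1}/\partial_1G$$
extends holomorphically to the smooth hypersurface $\mathcal Z$. Its pointwise norm is a constant times $1/|\nabla G|$. Take $\chi\in C_c^\infty(O)$, and take $\chi_0\in C_c^\infty(\mathbb C)$ equal to 1 near 0. Apply Stokes' theorem on $\mathcal Z_1$ to the compactly supported form
$$\chi(a)\,\chi_0(v/R)\,f\,\vartheta\wedge\bigwedge_{i\ne j}d\bar a_i .$$
By (A.1), the term containing the derivative of $\chi_0$ is $O(1/R)$. By (A.2), the other term tends to a nonzero constant times $\int(\partial\chi/\partial\bar a_j)\operatorname{Tr}f\,da$. So $\bar\partial\operatorname{Tr}f=0$ in the sense of distributions, which proves the claim.

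*Step 4: Vanishing of traces.* Let $\mathcal T$ be the set of entire functions of one variable whose Fourier transform lies in $C_c^\infty(-\Omega,\Omega)$.

Suppose $\psi(v,a)=f(v)g(a)$ has a smooth Fourier transform compactly supported in the interior of $K$. Then $|\psi|\le Cm_\theta$ for some $\theta<1$. By the claim and (A.2), $\operatorname{Tr}\psi$ agrees almost everywhere with an integrable entire function. Such a function is zero. Dividing by $g\not\equiv0$ gives $\operatorname{Tr}f=0$ almost everywhere.

Every point of $(-\Omega,\Omega)$ is the first coordinate of an interior point of $K$. A partition of unity therefore extends this conclusion to each $f\in\mathcal T$.

Write $c_v=1/\partial_1G(v,a)$. For almost every $a$ we now have
$$\sum_{v\in\mathcal Z_1(a)}|c_v|\,(1+|\operatorname{Re}v|)^{-d-1}e^{\theta\Omega|\operatorname{Im}v|}<\infty\quad\text{for all }\theta<1,\tag{A.3}$$
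$$\sum_{v\in\mathcal Z_1(a)}c_vf(v)=0\quad\text{for all }f\in\mathcal T.\tag{A.4}$$
Here (A.3) follows from (A.1) and (A.2). Identity (A.4) holds first for a countable dense family, and then for all $f$ by (A.3).

*Step 5: A single line.* Fix such an $a$ with $\mathcal Z_1(a)\ne\emptyset$. This set is infinite, because a nonzero finite exponential sum cannot vanish on an interval, as (A.4) would require.

For $\phi\in\mathcal T$ with $\phi(0)=1$, define
$$S(t,a)=\sum_{v\in\mathcal Z_1(a)}c_v\frac{\phi(v-t)}{t-v}.$$
The difference of the summands for two choices of $\phi$ is $c_v$ times a function of $v$ in $\mathcal T$. By (A.4), $S$ does not depend on $\phi$.

The function $q(t)=G(t,a)S(t,a)$ is entire. It equals 1 on $\mathcal Z_1(a)$ and 0 at every other zero of $G(\cdot,a)$. We show that it is a polynomial.

By the Paley–Wiener–Schwartz theorem and the maximum principle, there is an exponent $k$ such that
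$$\Big|\frac{G(t,a)}{t-v}\Big|\le C(1+|t|)^ke^{\Omega|\operatorname{Im}t|}$$
uniformly over zeros $v$. Given a small $\epsilon>0$, take $\phi(v)=e^{i\omega v}\phi_0(v)$, where $\phi_0\in\mathcal T$ has spectrum in $(-\epsilon,\epsilon)$ and $\phi_0(0)=1$. Take $\omega=\pm(\Omega-2\epsilon)$, with sign opposite to that of $\operatorname{Im}t$. Then
$$|\phi(v-t)|\le C_\epsilon\,\frac{(1+|t|)^{d+1}}{(1+|\operatorname{Re}v|)^{d+1}}\;e^{(\Omega-\epsilon)|\operatorname{Im}v|}\;e^{-(\Omega-3\epsilon)|\operatorname{Im}t|}.$$
With (A.3), this gives
$$|q(t)|\le C_\epsilon(1+|t|)^{k+d+1}e^{3\epsilon|\operatorname{Im}t|}.$$
Since $\epsilon$ is arbitrary, $q$ has spectrum in $\{0\}$ and is a polynomial. It equals 1 at infinitely many points, so $q\equiv1$.

Thus, for almost every $a$,
$$\mathcal Z_1(a)\ne\emptyset\ \Longrightarrow\ S(\cdot,a)=1/G(\cdot,a)\ \text{ and }\ \mathcal Z_2(a)=\emptyset .\tag{A.5}$$

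*Step 6: Conclusion.* Fix $\phi$, and fix $t$ with $G(t,\cdot)\not\equiv0$. The set $O=\{a:G(t,a)\ne0\}$ is open, connected and of full measure. Above compact subsets of $O$, the distance $|t-v|$ is bounded below on $\mathcal Z$. The claim therefore applies to $f=\phi(v-t)/(t-v)$. So $S(t,\cdot)=\operatorname{Tr}f$ agrees almost everywhere with a holomorphic function on $O$.

By (A.5), this function equals $1/G(t,\cdot)$ on an open set where $\mathcal Z_1(a)\ne\emptyset$, and hence throughout $O$. On an open set where $\mathcal Z_2(a)\ne\emptyset$, (A.5) shows that the sum defining $S$ is almost everywhere empty, so the function vanishes there. This contradiction shows that $\mathcal Z$ is connected. ∎

## Appendix B. Proof of Lemma 4.1

By the Plancherel–Pólya inequality, the map $b\mapsto\sum_zb_zk_z$ is bounded from $\ell^2(\Lambda)$ to $PW_E$. Its polar decomposition gives a partial isometry $W$ from $\mathcal C^\perp$ onto $\mathcal K^\perp$. This isometry is measurable and commutes with translations of $\Lambda$.

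Put $F(z,x)=|(W\delta_z)(x)|^2$. Then
$$\int F(z,x)\,dx=1-\|P_{\mathcal C}\delta_z\|^2,\qquad \sum_zF(z,x)=\|W^*k_x\|^2=(2\pi)^{-d}|E|-\|P_{\mathcal K}k_x\|^2 .$$
Splitting space into unit cubes and using stationarity gives
$$\mathbb E\sum_{z\in\Lambda\cap[0,1)^d}\int_{\mathbb R^d}F(z,x)\,dx=\mathbb E\sum_{z\in\Lambda}\int_{[0,1)^d}F(z,x)\,dx .$$
The two sides are those of the lemma. ∎

## Appendix C. Proof of Lemma 5.1

Put $\xi(x)=\varepsilon^{-1}\mathbf 1\{X(x)\in J\}$ and $F(t)=\mathbb E\,\xi(0)\xi(t)$. Since $X$ has a spectral density, $1-\kappa(t)^2\ge c|t|^2$ for bounded $t$.

The value $F(t)$ is an average over $J\times J$ of the bivariate normal density with correlation $\kappa(t)$. That density is $O((1-\kappa^2)^{-1/2})$, and its derivative in $\kappa$ is $O((1-\kappa^2)^{-3/2})$. Hence, for bounded $t$,
$$0\le F(t)\le C\min(\varepsilon^{-1},|t|^{-1}),\qquad|\nabla F(t)|\le C|t|^{-3}.$$

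Let $Q_x$ be the cell of the comparator at $x$. The quantity to be bounded equals
$$\sum_{x,x'}\int_{Q_x}\int_{Q_{x'}}\big[F(x-x')-F(x-y')-F(y-x')+F(y-y')\big]\,dy'\,dy .$$
We split the pairs into three groups.

- There are $O(N)$ pairs with $|x-x'|\le4\sqrt d\,\tau$. Each contributes $O(N^{-2}\varepsilon^{-1})$, for a total of $O(1/(N\varepsilon))$.
- The other pairs with $|x-x'|\le\tau^{1/4}$ contribute at most $C\int_{|t|\le C\tau^{1/4}}|t|^{-1}dt$. This is $O(\tau^{1/4})$ because $d\ge2$.
- For the remaining pairs, the gradient bound shows that the bracket is $O(\tau\cdot\tau^{-3/4})$. Their total weight is at most 1.

Adding the three contributions proves the lemma. ∎
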